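\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Bounding Betti numbers by twisted Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that the first Betti number of a closed irreducible oriented $3$-manifold, other than the $3$-torus, is at most the rank of its totally twisted Heegaard Floer homology. The Thurston norm is allowed to be degenerate. The proof reglues the manifold along non-separating tori, so that Floer classes which shared a spin${}^c$ structure are told apart by torsion in the first homology. We give two applications. First, if a $3$-manifold $Y$ is obtained from an arbitrary closed $3$-manifold $Z$ by $\pm1$-surgeries on a Brunnian link, then the Floer homologies of $Y$ and $Z$ bound the number of components of the link. Second, we show that the analogue of the adjacency theorem of Kalfagianni and Lin, for integral surgeries on $3$-manifolds, follows from the surgery form of the oriented knot complement conjecture.
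\end{abstract}

\section{Introduction}
The norm on the second homology of a $3$-manifold was introduced by Thurston in \cite{Th}, and Gabai proved in \cite{Ga83} that it is computed by the Euler classes of taut foliations. Ozsv\'ath and Szab\'o \cite{OSgenus} showed that every such Euler class supports twisted Heegaard Floer homology. As a result, a $3$-manifold whose norm ball has many faces must have a large Floer homology.

For sutured manifolds, this principle gives a bound on the first Betti number. It was proved by Juh\'asz \cite{Ju} for sutured Floer homology, and by Ghosh and Li \cite{GhL} in the monopole and instanton theories. We quote it with the hypotheses of the latter paper.

\begin{thm}[Juh\'asz \cite{Ju}]\label{thm: Juhasz}
Suppose $(M,\gamma)$ is a taut balanced sutured manifold which is reduced, is horizontally prime, and has no essential product disks. If $H_2(M)=0$, then
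$${\rm rk}\,SFH(M,\gamma)\geq b_1(M)+1.$$
\end{thm}

For a closed $3$-manifold $Y$, the group $\HF(Y)$ is not the right one to compare with $b_1(Y)$, since it is already large for a connected sum of copies of $S^1\times S^2$. Twisted coefficients remove this contribution. Let $\F=\Z/2$, and let
$$r(Y)={\rm rk}_{\F[H^1(Y;\Z)]}\,\underline{\HF}(Y)$$
be the rank of the totally twisted Floer homology. This number is zero precisely when $Y$ contains a non-separating sphere. See Ni \cite{Ni13}, Hedden and Ni \cite{HN}, and Alishahi and Lipshitz \cite{AL}.

\begin{quest}\label{quest: Betti}
Suppose $Y$ is closed and irreducible. Does $r(Y)$ bound $b_1(Y)$?
\end{quest}

We do not know of a place where Question \ref{quest: Betti} has been posed in print. When the Thurston norm of $Y$ is non-degenerate, the answer follows from \cite{OSgenus} by counting spin${}^c$ structures. This count fails in the presence of tori. For instance, the circle bundle of Euler number one over a surface of genus $g$ has $b_1=2g$, while its Floer homology lies in a single spin${}^c$ structure. Theorem \ref{thm: Juhasz} does not apply either, because of its hypothesis on $H_2$. In this paper, we answer the question in general.

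\begin{thm}\label{thm: main}
Suppose $Y$ is a closed irreducible oriented $3$-manifold which is not the $3$-torus. Then,
$$b_1(Y)\leq r(Y)\quad{\rm and}\quad b_1(Y)\leq \frac{3}{4}\,r(Y)+1.$$
\end{thm}

\begin{rem}
The exception is necessary, since $r(T^3)=2$ by Ai and Peters \cite{AP}. The rank can only go up when the coefficients are specialized to a field. So, the same bounds hold for the Floer homology twisted by any class in $H^2(Y;\R)$.
\end{rem}

\begin{cor}\label{cor: no spheres}
Suppose $Y$ is a closed oriented $3$-manifold with no non-separating spheres. Then, $r(Y)>0$ and $r(Y)\geq \frac{2}{3}\,b_1(Y)$.
\end{cor}

Theorem \ref{thm: main} is derived from a multiplicative bound. It says that $r(Y)$ sees the Thurston norms of the pieces cut out by non-separating tori, including the norms of classes that do not extend over $Y$. Let $v(N)$ be the number of vertices of the dual Thurston norm ball of $N$.

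\begin{thm}\label{thm: product}
Suppose $Y$ is a closed irreducible oriented $3$-manifold with $b_1(Y)>0$. Suppose further that $\cT$ is a finite, possibly empty, set of disjoint tori in $Y$, each of which is non-separating. Let $N_1,\dots,N_t$ be the components of $Y$ cut along $\cT$. Then,
$$r(Y)\geq 2\prod_{j=1}^t v(N_j).$$
\end{thm}

The proof uses two known ideas. The first is that twisted Floer homology does not change when one reglues along a non-separating torus. This was used by Ai and Peters \cite{AP} for torus bundles, and it is a case of the excision theorem of Kronheimer and Mrowka \cite{KM} in the monopole theory. The second is to choose a gluing over which a given relative class extends, and then to evaluate first Chern classes on the extension, as in \cite{KM} and \cite{GhL}. Across a torus, an integral class usually has no such extension, since its restrictions to the two sides have different divisibilities. Our observation is that a generic class does extend modulo a large prime, and that this is enough to separate the spin${}^c$ structures.

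Our applications concern Dehn surgery. A link in a closed $3$-manifold is an {\it unlink} if its components bound disjoint disks. A link with at least two components is {\it Brunnian} if it is not an unlink, while all of its proper sublinks are. In the case of two components, we also require the linking number to be zero.

\begin{thm}\label{thm: Brunnian}
Suppose $Z$ is a closed oriented $3$-manifold and $L\subset Z$ is a Brunnian link with $n$ components. Suppose further that $Y$ is obtained by performing a $+1$ or $-1$ surgery on each component of $L$. Then,
$$\dim_{\F}\HF(Y)+\dim_{\F}\HF(Z)\geq \frac{2n}{3}.$$
\end{thm}

\begin{rem}
Equality holds for the surgery on the Borromean rings that gives the Poincar\'e homology sphere. For $Z=S^3$, it was known that $Y\not\cong S^3$. See Gorsky, Lidman, Liu, and Moore \cite[Proposition 4.1]{GLLM}.
\end{rem}

A knot $K$ is $n$-adjacent to a knot $K'$ if it has $n$ generalized crossings so that changing any non-empty set of them gives $K'$. Kalfagianni and Lin \cite{KL} proved that if this holds for all $n$, then $K$ and $K'$ are isotopic. In \cite{LM}, Lidman and Moore studied the corresponding notion for closed oriented $3$-manifolds. They call $Y$ {\it integrally $n$-adjacent} to $Z$ if there is a framed $n$-component link in $Y$ so that the surgery on any non-empty sublink gives $Z$, and they describe all such links when $Z=S^3$.

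\begin{quest}\label{quest: adjacency}
If $Y$ is integrally $n$-adjacent to $Z$ for all $n$, must we have $Y\cong Z$?
\end{quest}

We do not answer Question \ref{quest: adjacency} in full. We answer it when $Z$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] If an integral surgery on a knot $K\subset Z$ gives $Z$ again, as an oriented manifold, then $K$ bounds a disk.
\end{itemize}

\begin{cor}\label{cor: adjacency}
Suppose $Z$ satisfies $(*)$. If $Y\not\cong Z$ is integrally $n$-adjacent to $Z$, then
$$n\leq\frac{3}{2}\Big(\dim_{\F}\HF(Y)+\dim_{\F}\HF(Z)\Big).$$
\end{cor}

\begin{rem}
Condition $(*)$ is the integral case of the surgery form of the oriented knot complement conjecture \cite[Problem 1.81(D)]{Kir}, so it is expected to hold for every $Z$. It holds for $S^3$ by Gordon and Luecke \cite{GL89}. For recent progress, see Lee \cite{Lee}. Corollary \ref{cor: adjacency} is the only statement in this paper that depends on it.
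\end{rem}

{\bf Organization.} In Section \ref{sec: preliminaries}, we state the facts about the Thurston norm, twisted coefficients, and foliations that are used later. In Section \ref{sec: regluing}, we study regluings along tori and prove Theorem \ref{thm: product}. In Section \ref{sec: polytopes}, we estimate the norm balls of the pieces and prove Theorem \ref{thm: main}. In Section \ref{sec: links}, we present the applications to Brunnian links and to adjacency.

\section{Preliminaries}\label{sec: preliminaries}
All $3$-manifolds are compact, connected, and oriented. The symbol $\cong$ stands for an orientation preserving diffeomorphism.

\subsection{The Thurston norm}
In this subsection, $N$ is irreducible, and $\partial N$ is a possibly empty union of incompressible tori. We regard the Thurston norm $x$ as a seminorm on $H^1(N;\R)\cong H_2(N,\partial N;\R)$. Let
$$\cK(N)=\{z\in H^1(N;\R)~|~x(z)=0\}\quad{\rm and}\quad\rho(N)=b_1(N)-\dim\cK(N).$$
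By Thurston \cite{Th}, the subspace $\cK(N)$ is spanned by integral classes, and the dual norm ball is a centrally symmetric polytope of dimension $\rho(N)$. Hence,
\begin{equation}\label{eq: vertices}
v(N)\geq\max\{1,2\rho(N)\}.
\end{equation}
The image of $H^1(N;\R)$ in $H^1(\partial N;\R)$ is a Lagrangian subspace. So, if $\partial N$ has $k$ components, then $b_1(N)\geq k$, and the restriction to each boundary torus is a non-zero map.

\begin{lem}\label{lem: representative}
Every non-zero $z\in H^1(N;\Z)$ is dual to an incompressible surface $S$ with the following properties.

(1) $S$ has no sphere or disk components, no non-empty union of its components is null-homologous, and $\chi(S)=-x(z)$.

(2) On each boundary torus $T$, the curves of $\partial S$ are essential and coherently oriented. In particular, $S$ is disjoint from $T$ if $z|_T=0$.

If $x(z)=0$, then $S$ consists of tori and annuli, and each of these annuli is non-separating.
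\end{lem}
\begin{proof}
Start with a surface of minimal norm. Cap off the inessential boundary curves by disks, and join adjacent boundary curves of opposite orientations by annuli. Then, compress, and discard null-homologous unions of components. None of these steps increases the norm. No spheres or disks remain, since $N$ is irreducible and $\partial N$ is incompressible. By (2), an annulus in $S$ has non-zero boundary in $H_1(\partial N)$, so it is non-separating.
\end{proof}

\subsection{Twisted Heegaard Floer homology}
Suppose $Y$ is closed and $\s$ is a spin${}^c$ structure on $Y$. Ozsv\'ath and Szab\'o \cite[Section 8]{OSprop} defined $\underline{\HF}(Y,\s)$ as the homology of a finitely generated free complex over $\F[H^1(Y;\Z)]$. Let $r(Y,\s)$ be its rank, so that $r(Y)=\sum_{\s}r(Y,\s)$.

Let $\Lambda$ be the Novikov field over $\F$, in a variable $\tau$ with real exponents. For a class $\omega\in H^2(Y;\R)$, let $\Lambda_{\omega}$ be the module $\Lambda$ on which $h\in H^1(Y;\Z)$ acts by $\tau^{\langle h\cup\omega,[Y]\rangle}$.

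\begin{thm}[Ai and Peters {\cite[Theorem 3.1]{AP}}]\label{thm: triangle}
Suppose $M$ is a $3$-manifold whose boundary is a torus, and $\alpha_1,\alpha_2,\alpha_3$ are slopes of pairwise distance one. Suppose further that $\eta\subset M$ is a closed curve, and $\omega_i$ is its Poincar\'e dual in the filling $M(\alpha_i)$. Then, the three groups $\HF(M(\alpha_i);\Lambda_{\omega_i})$ fit into an exact triangle.
\end{thm}

The statement in \cite{AP} is for $HF^+$. As usual, the version above comes from the same proof, by counting only the polygons that miss the base point.

\begin{lem}\label{lem: rank}
The rank $r$ has the following properties.

(1) We have $r(Y)\leq\dim_{\F}\HF(Y)$.

(2) If $b_1(Y)>0$, then every $r(Y,\s)$ is even. If $b_1(Y)=0$, then $r(Y)\geq1$.

(3) We have $r(Y_1\# Y_2)=r(Y_1)\,r(Y_2)$. If $Y$ contains a non-separating sphere, then $r(Y)=0$.

(4) For slopes as in Theorem \ref{thm: triangle}, listed in any order, we have
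$$r(M(\alpha_1))\leq r(M(\alpha_2))+r(M(\alpha_3)).$$
\end{lem}
\begin{proof}
The rank of a differential cannot increase under specialization, which gives (1). By \cite[Proposition 5.1]{OSprop}, the Euler characteristic of the complex in each spin${}^c$ structure is $0$ if $b_1(Y)>0$, and is $\pm1$ otherwise. This gives (2). The complex of a connected sum is the tensor product of the two complexes, and that of $S^1\times S^2$ is multiplication by $1+h$ for a generator $h$ of $H^1$. This gives (3).

For (4), pick a non-zero minor of maximal size of the totally twisted differential of $Y$. It is a sum of distinct elements of $H^1(Y;\Z)$. If $\omega$ avoids a finite set of hyperplanes, then these elements go to distinct powers of $\tau$, and so $\dim_{\Lambda}\HF(Y;\Lambda_{\omega})=r(Y)$. The map $H_1(M)\to H_1(M(\alpha_i))$ is surjective for each $i$. Hence, we can pick $\eta$ so that each $\omega_i$ avoids the corresponding hyperplanes, and Theorem \ref{thm: triangle} applies.
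\end{proof}

\subsection{Taut foliations}
In this paper, a foliation is co-oriented, has smooth leaves and a continuous tangent plane field, and is smooth away from finitely many torus leaves.

\begin{thm}[Gabai {\cite[Theorem 5.5]{Ga83}}]\label{thm: Gabai}
Suppose $N$ and $S$ are as in Lemma \ref{lem: representative}. Then, there is a foliation $\cF$ on $N$ so that the following is true.

(1) $\cF$ is transverse to $\partial N$, and $\cF|_{\partial N}$ has no Reeb components.

(2) Every leaf meets a closed transversal.

(3) The components of $S$ are leaves, with the given co-orientation, and $\cF$ is smooth away from the torus components of $S$.
\end{thm}

\begin{thm}[\cite{ET,Bo,KR,OSgenus}]\label{thm: non-vanishing}
Suppose $Y$ is closed and irreducible, and $\cF$ is a foliation on $Y$ with a smooth closed transversal through every point. Then, there is a spin${}^c$ structure $\s$ so that
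$$c_1(\s)=e(T\cF)\quad{\rm and}\quad r(Y,\s)>0.$$
\end{thm}

We explain how to read this statement from the references. The transversals give a closed $2$-form $\omega$ that is positive on $T\cF$. This is an open condition, so we can assume that $\F[H^1(Y;\Z)]$ acts faithfully on $\Lambda_{\omega}$. By Eliashberg and Thurston \cite{ET}, as extended to continuous plane fields by Bowden \cite{Bo} and by Kazez and Roberts \cite{KR}, $T\cF$ is approximated by a positive contact structure $\xi_+$ and a negative one $\xi_-$. Moreover, $[-1,1]\times Y$ is a weak symplectic filling of $(Y,\xi_+)\sqcup(-Y,\xi_-)$, whose form lies in the class $[\omega]$. By \cite[Theorem 4.2]{OSgenus}, the twisted contact class of $\xi_+$ is non-trivial. The proof there maps it linearly to an element of $\Z[\R]$ that has a coefficient $\pm1$, so it is still non-zero over $\Lambda_{\omega}$. Thus, $r(-Y,\s)>0$ for the spin${}^c$ structure $\s$ of $\xi_+$. Finally, the complexes of $Y$ and $-Y$ are dual to each other.

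\section{Regluing along tori}\label{sec: regluing}
\subsection{Invariance of the rank}
\begin{lem}\label{lem: regluing}
Suppose $T$ is a non-separating torus in a closed $3$-manifold $Y$. Suppose further that $Y'$ is obtained by cutting $Y$ along $T$ and regluing by an element of $SL_2(\Z)$. Then, $r(Y')=r(Y)$.
\end{lem}
\begin{proof}
Since Dehn twists generate $SL_2(\Z)$, it suffices to consider a twist along an essential simple closed curve $c\subset T$. Let $\mu$ be the meridian of $c$, and let $\lambda$ be the framing given by $T$. Then, $Y'$ is the surgery on $c$ with slope $\lambda\pm\mu$. In the surgery with slope $\lambda$, the annulus $T\backslash N(c)$ is capped off by two disks to form a non-separating sphere. So, this surgery has rank zero, and we apply Lemma \ref{lem: rank} (4) to the slopes $\mu$, $\lambda$, and $\lambda\pm\mu$.
\end{proof}

\subsection{Admissible foliations}
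In this subsection, $N$ is irreducible, $b_1(N)>0$, and $\partial N$ is a possibly empty union of incompressible tori. We fix a co-orientation, inward or outward, on each boundary torus.

\begin{defn}\label{defn: admissible}
A foliation $\cF$ on $N$ is called {\it admissible} if the following is true.

(1) Each boundary torus is a leaf, with the fixed co-orientation.

(2) For any two interior points $p$ and $q$, possibly equal, there is a smooth positively transverse path from $p$ to $q$ in the interior of $N$.
\end{defn}

The constant vector fields on $\R^2/\Z^2$ define a homotopy class of trivializations of its tangent bundle. Every diffeomorphism of the torus is isotopic to a linear one, so this class is canonical. Thus, an admissible foliation has a relative Euler class $e(\cF)\in H^2(N,\partial N;\Z)$. It defines a linear function
$$e_{\cF}:H^1(N;\R)\to\R,\qquad e_{\cF}(z)=\langle e(\cF)\cup z,[N,\partial N]\rangle.$$
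Let $E(N)$ be the set of all functions that arise in this way.

\begin{lem}\label{lem: existence}
For every non-zero $z\in H^1(N;\Z)$, there exists $e\in E(N)$ so that $e(z)=-x(z)$.
\end{lem}
\begin{proof}
Pick $S$ as in Lemma \ref{lem: representative} and $\cF$ as in Theorem \ref{thm: Gabai}. We perform the standard spinning construction along each boundary torus $T$. Since $\cF|_T$ has no Reeb components, it is a suspension. So, there are circle coordinates $(\theta,\phi)$ on $T$ in which it is defined by the form $d\theta-f(\theta,\phi)\,d\phi$. We can assume that $\cF$ is a product near $T$.

Attach a collar $T\times[0,1]$ to $N$ along $T\times\{0\}$, and let $u$ be its last coordinate. Pick a smooth function $h$ on $[0,1)$ which is zero near $0$ and equals $\pm\log(1-u)$ near $1$. Extend $\cF$ over $T\times[0,1)$ as the kernel of
$$d\theta-h'(u)\,du-f(\theta-h(u),\phi)\,d\phi.$$
This is the image of the product foliation under $\theta\mapsto\theta+h(u)$. After division by $|h'(u)|$, the form converges to $\pm du$ as $u\to1$. So, we can add $T\times\{1\}$ as a leaf, and we pick the sign to match the fixed co-orientation. We obtain a foliation $\cF'$ on a manifold which we identify with $N$.

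Next, we check condition (2). Fix an interior point $p$, and let $U$ be the set of end points of positive transversals that start at $p$ and stay in the interior. This set is open and non-empty, and a positive transversal cannot leave it. It is also a union of leaves. Indeed, an end point can be slid along its leaf in the region where $\cF'$ is smooth, and any point of one of the remaining torus leaves is reached from the neighboring smooth leaves. An interior leaf in the frontier of $U$ would therefore meet no closed transversal. However, every interior leaf of $\cF'$ contains a leaf of $\cF$. Hence, $U$ is the whole interior, and $\cF'$ is admissible.

Finally, the form $d\phi$ is nowhere zero on $T\cF'$ over the closed collar. It gives a trivialization which is the canonical one on $T\times\{1\}$, and which is given by the direction of $\cF|_T$ on $T\times\{0\}$. So, $e_{\cF'}(z)$ is the Euler number of $TS$ relative to a vector field tangent to $\partial S$. This number is $\chi(S)=-x(z)$.
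\end{proof}

\subsection{Separating spin${}^c$ structures}
Suppose $Y$, $\cT$, and $N_1,\dots,N_t$ are as in Theorem \ref{thm: product}. Compressing a non-separating torus would give a non-separating sphere. So, the tori in $\cT$ are incompressible, and each $N_j$ is irreducible. We also have $b_1(N_j)>0$.

Let $\Gamma$ be the graph with a vertex for each $N_j$ and an edge for each torus in $\cT$. No edge separates $\Gamma$. By Robbins \cite{Ro}, we can orient the edges so that each of them lies on a directed cycle. This gives a co-orientation of every torus in $\cT$, which we use to define the sets $E(N_j)$. These sets are non-empty by Lemma \ref{lem: existence}.

\begin{prop}\label{prop: count}
Each set $E(N_j)$ is finite, and
$$r(Y)\geq2\prod_{j=1}^t|E(N_j)|.$$
\end{prop}
\begin{proof}
It suffices to prove the inequality for arbitrary non-empty finite subsets $E_j\subset E(N_j)$. Pick classes $z_j\in H^1(N_j;\Z)$ so that the following is true.

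(1) Each $z_j$ has a non-zero restriction to each boundary torus of $N_j$.

(2) The integers $e_1(z_1)+\dots+e_t(z_t)$ are distinct for distinct tuples $(e_1,\dots,e_t)\in E_1\times\dots\times E_t$.

This is possible, since the two conditions only exclude finitely many proper subspaces of $\bigoplus_jH^1(N_j;\R)$. Next, pick a prime $p$ so large that both conditions still hold modulo $p$.

For each $T\in\cT$, the classes on its two sides give two non-zero vectors in $H^1(T;\Z/p)$. The group $SL_2(\Z)$ surjects onto $SL_2(\Z/p)$, so it acts transitively on such vectors. Thus, we can reglue along every $T$ to make the two vectors agree. Let $Y'$ be the resulting manifold. It is irreducible, since it is made of irreducible pieces glued along incompressible tori, and $b_1(Y')>0$. By Lemma \ref{lem: regluing},
$$r(Y')=r(Y).$$
By the Mayer--Vietoris sequence, there is a class $\bar z\in H^1(Y';\Z/p)$ whose restriction to each $N_j$ is the reduction of $z_j$.

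Now fix a tuple $(e_1,\dots,e_t)$, and pick admissible foliations $\cF_j$ that realize it. They glue to a foliation $\cF$ on $Y'$. By Definition \ref{defn: admissible}, there is a closed transversal through each interior point of each $N_j$. Through a point on a torus in $\cT$, we take a short transversal and close it up by following a directed cycle of $\Gamma$, using condition (2) of that definition in each piece. Hence, Theorem \ref{thm: non-vanishing} gives a spin${}^c$ structure $\s$ with $c_1(\s)=e(T\cF)$ and $r(Y',\s)>0$. By Lemma \ref{lem: rank} (2), we have $r(Y',\s)\geq2$.

The canonical trivializations on the two sides of each torus agree. So, $e(T\cF)$ is the sum of the images of the relative classes $e(\cF_j)$, and
$$\langle c_1(\s)\cup\bar z,[Y']\rangle\equiv e_1(z_1)+\dots+e_t(z_t)\pmod p.$$
By the choice of $p$, distinct tuples give distinct spin${}^c$ structures. This proves the proposition.
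\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: product}]
Let $w$ be a vertex of the dual norm ball of $N_j$. The cone
$$C=\{z\in H^1(N_j;\R)~|~x(z)=w(z)\}$$
has a non-empty interior. By Lemma \ref{lem: existence}, every integral point of $C$ lies in the kernel of $e+w$ for some $e\in E(N_j)$. The set $E(N_j)$ is finite, and finitely many hyperplanes cannot cover the integral points of $C$. Hence, $-w\in E(N_j)$. We conclude that $|E(N_j)|\geq v(N_j)$, and the theorem follows from Proposition \ref{prop: count}.
\end{proof}

\begin{exmp}\label{exmp: bundle}
Let $Y$ be an oriented circle bundle over a closed oriented surface of genus $g\geq2$. Pick a pants decomposition of the base by non-separating curves, and let $\cT$ be their preimages. There are $2g-2$ pieces, each of which has $v=2$. So, $r(Y)\geq 2^{2g-1}$, whatever the Euler number is.
\end{exmp}

\section{Polytopes of the pieces}\label{sec: polytopes}
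In this section, $Y$ is closed and irreducible, and $b_1(Y)>0$. Let $s=s(Y)$ be the largest number of disjoint tori in $Y$ whose union has a connected complement. We first bound $\dim\cK(Y)$ in terms of $s$, and then bound $s$ in terms of $r(Y)$.

\subsection{Classes of norm zero}
\begin{lem}\label{lem: one slope}
Suppose $N$ is irreducible, $\partial N$ consists of at least two incompressible tori, and $N\not\cong T^2\times[0,1]$. Then, for each boundary torus $T$, the image of $\cK(N)$ in $H^1(T;\R)$ has dimension at most one.
\end{lem}
\begin{proof}
By Lemma \ref{lem: representative}, it suffices to show that all non-separating annuli with essential boundary meet $T$ in the same slope. Such an annulus is essential. If it meets $T$, then the JSJ piece $P$ that contains $T$ is Seifert fibered, and the annulus can be isotoped into $P$. See \cite{JS}. There, it is either vertical or horizontal.

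A horizontal annulus would force $P$ to be $T^2\times[0,1]$ or the twisted $I$-bundle over the Klein bottle. In both cases $N=P$, contrary to the hypothesis. So, the slope is that of the fiber.
\end{proof}

\begin{prop}\label{prop: null space}
If $Y\not\cong T^3$, then $\dim\cK(Y)\leq 2s$.
\end{prop}
\begin{proof}
By Lemma \ref{lem: representative}, $\cK(Y)$ is spanned by non-separating tori. So, we can assume $s\geq1$. Pick disjoint tori $T_1,\dots,T_s$ so that the manifold $N$ obtained by cutting along them is connected. Any incompressible torus can be isotoped to meet the $T_i$ in curves that are essential on both surfaces. Hence, a class in $\cK(Y)$ still has norm zero after we cut along any of the $T_i$, or along all of them. Consider the restriction map
$$\cK(Y)\to\bigoplus_{i=1}^sH^1(T_i;\R).$$

Its image in each summand has dimension at most one. If $Y$ cut along $T_i$ is not a product, this is Lemma \ref{lem: one slope}. Otherwise, $Y$ is a torus bundle and the image is fixed by the monodromy, which is not the identity.

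Suppose an integral class $z$ lies in the kernel. By Lemma \ref{lem: representative}, $z|_N$ is dual to a union of tori. These tori separate $N$, by the maximality of $s$, and so $z|_N=0$. The kernel of $H^1(Y;\R)\to H^1(N;\R)$ has dimension $s$. Thus, both the image and the kernel have dimension at most $s$.
\end{proof}

\subsection{Counting tori}
Suppose $s\geq1$, and pick $s$ disjoint tori with a connected complement. By the Kneser--Haken finiteness theorem, we can extend them to a maximal set $\cT$ of disjoint, pairwise non-parallel, non-separating tori. Let $N$ be a component of $Y$ cut along $\cT$. The maximality has the following consequence.
\begin{itemize}
\item[$(\dagger)$] A torus in the interior of $N$ which does not separate $Y$ is parallel, inside $N$, to a component of $\partial N$.
\end{itemize}
In particular, every torus in $N$ separates $N$.

\begin{lem}\label{lem: pieces}
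If $N$ has $k$ boundary components, then $k\geq2$ and $v(N)\geq k-1$.
\end{lem}
\begin{proof}
We have $k\geq2$ because the tori in $\cT$ are non-separating. If $k=2$, there is nothing to prove. Let $P$ be a pair of pants. If $N\cong S^1\times P$, then $k=3$ and the norm is not zero, so $v(N)\geq2$. From now on, we assume that $k\geq3$ and $N\not\cong S^1\times P$.

Since all tori separate $N$, the space $\cK(N)$ is spanned by annuli $A$ as in Lemma \ref{lem: representative}. There are two cases to consider.

{\bf Case 1}. Both components of $\partial A$ lie on one boundary torus $T$. Let $U$ be a regular neighborhood of $T\cup A$. Since the two curves are coherently oriented, the frontier of $U$ is a single torus $T_0$. It is homologous to $T$, so it does not separate $Y$. By $(\dagger)$, one side of $T_0$ in $N$ is a product. This side is not $U$, because the non-zero class $[\partial A]\in H_1(T)$ dies in $U$. It is not the other side either, since that side has $k\geq3$ boundary components. So, this case does not occur.

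{\bf Case 2}. The annulus $A$ joins two distinct boundary tori $T$ and $T'$. A regular neighborhood $U$ of $T\cup A\cup T'$ is diffeomorphic to $S^1\times P$, and its frontier is a torus $T_0$. If $T_0$ does not separate $Y$, then $(\dagger)$ gives $N\cong U$, which we have excluded. So, $T_0$ separates $Y$.

View $N$ as a component of the complement of an open tubular neighborhood of $\cT$. Let $C$ be the component of $Y\backslash{\rm int}(N)$ that contains $T$. Since $T_0$ separates $Y$, we have $\partial C\subset T\cup T'$. Since $T$ does not, we have $\partial C=T\cup T'$. In particular, $T$ determines $T'$.

Thus, the annuli that span $\cK(N)$ join at most $k/2$ disjoint pairs of boundary tori. Fix such a pair $\{T,T'\}$, and let $V\subset\cK(N)$ be the subspace of classes that vanish on all other boundary tori. By Lemma \ref{lem: one slope}, the image of $V$ in $H^1(T;\R)$ has dimension at most one. A non-zero integral class in the kernel would be dual to a union of tori and of annuli with both ends on $T'$. This is impossible, by Case 1 and the fact that tori separate $N$. Hence, $\dim V\leq1$, and
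$$\dim\cK(N)\leq\frac{k}{2}.$$
Since $b_1(N)\geq k$, we have $\rho(N)\geq k/2$. Then, (\ref{eq: vertices}) gives $v(N)\geq k$.
\end{proof}

\begin{prop}\label{prop: tori}
We have $r(Y)\geq 4s-2$.
\end{prop}
\begin{proof}
We can assume $s\geq1$. Let $N_1,\dots,N_t$ be the pieces of $\cT$, and let $k_j$ be the number of boundary components of $N_j$. The dual graph $\Gamma$ stays connected after removing the $s$ edges that we started with, so $b_1(\Gamma)\geq s$. Hence,
$$\sum_{j=1}^t(k_j-2)=2|\cT|-2t=2b_1(\Gamma)-2\geq2s-2.$$
By Theorem \ref{thm: product} and Lemma \ref{lem: pieces},
$$r(Y)\geq2\prod_{j=1}^t(k_j-1)\geq2\Big(1+\sum_{j=1}^t(k_j-2)\Big)\geq4s-2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We can assume $b_1(Y)>0$. By Theorem \ref{thm: product} with $\cT=\emptyset$ and (\ref{eq: vertices}), we have $r(Y)\geq2$ and $r(Y)\geq4\rho(Y)$. Together with Propositions \ref{prop: null space} and \ref{prop: tori}, this gives
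$$b_1(Y)=\dim\cK(Y)+\rho(Y)\leq2s+\rho(Y)\leq\Big(\frac{r(Y)}{2}+1\Big)+\frac{r(Y)}{4}.$$
This is the second inequality. It implies the first one when $r(Y)\geq4$. Since $r(Y)$ is even, the only other case is $r(Y)=2$, and then it gives $b_1(Y)\leq2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: no spheres}]
All prime summands $Y_i$ of $Y$ are irreducible. If $b_1(Y_i)=0$, then $r(Y_i)\geq1$. Otherwise, $r(Y_i)\geq2$ by Theorem \ref{thm: product}, and $r(Y_i)\geq\frac{2}{3}b_1(Y_i)$ by Theorem \ref{thm: main}. The last inequality also holds for $T^3$. Since a product of numbers that are at least $2$ is at least their sum, the corollary follows from Lemma \ref{lem: rank} (3).
\end{proof}

Example \ref{exmp: bundle} suggests that the true growth may be much faster than linear.
\begin{quest}
Does every closed irreducible $3$-manifold satisfy $r(Y)\geq2^{b_1(Y)-2}$?
\end{quest}

\section{Application to links}\label{sec: links}
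\subsection{Surgeries on Brunnian links}
Suppose $L=L_1\cup\dots\cup L_n$ is a Brunnian link in a closed $3$-manifold $Z$. The components are null-homologous and have zero linking numbers. So, each Seifert longitude $\lambda_i$ is null-homologous in the exterior of $L$. Write $Z(a_1,\dots,a_n)$ for the surgery with coefficients $a_i\in\mathbb{Q}\cup\{\infty\}$.

\begin{lem}\label{lem: irreducible}
There is a decomposition $Z=Z'\#Z''$ so that $L$ lies in $Z'$, is Brunnian in $Z'$, and has an irreducible exterior in $Z'$.
\end{lem}
\begin{proof}
If a sphere is disjoint from an unlink, then an innermost circle argument makes the spanning disks disjoint from the sphere. So, no sphere separates $L$ into two non-empty sublinks, for otherwise $L$ would be an unlink. Hence, all boundary tori of the exterior lie in one prime summand, and this summand is irreducible. Filling it in gives $Z'$. By the same argument, the proper sublinks of $L$ are unlinks in $Z'$.
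\end{proof}

We will use three known results on Dehn surgery.

\begin{thm}[Gordon and Luecke \cite{GL96}]\label{thm: reducible fillings}
Suppose $M$ is irreducible and $T$ is a torus component of $\partial M$. Then, any two slopes on $T$ that give reducible fillings have distance at most one.
\end{thm}

\begin{thm}[Gabai \cite{Ga89}]\label{thm: solid torus}
Suppose a knot in a solid torus is not contained in a ball and has a non-trivial surgery that gives a solid torus. Then, it is a $0$- or $1$-bridge braid. In particular, it has a non-zero winding number.
\end{thm}

\begin{thm}[Ni \cite{Ni23}]\label{thm: property R}
Suppose $K$ is a non-trivial null-homotopic knot in a closed $3$-manifold, and its exterior has no $S^1\times S^2$ summand. Then, the zero surgery on $K$ has no $S^1\times S^2$ summand.
\end{thm}

\begin{prop}\label{prop: zero surgery}
Suppose $L$ has an irreducible exterior. Then, for any $\epsilon_2,\dots,\epsilon_n\in\{\pm1\}$,
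$$r(Z(0,\epsilon_2,\dots,\epsilon_n))=r(Z(0,\dots,0))\geq\frac{2n}{3}.$$
In particular, $Z(0,\epsilon_2,\dots,\epsilon_n)$ contains no non-separating spheres.
\end{prop}
\begin{proof}
Write $Z_0=Z(0,\dots,0)$. Suppose $a_1=0$ and $a_i=\infty$ for some $i\geq2$. Then, $Z(a_1,\dots,a_n)$ is a surgery on an unlink with a zero coefficient, so it has rank zero. Applying Lemma \ref{lem: rank} (4) to the slopes $\infty$, $0$, and $\epsilon_i$, for one index $i$ at a time, we obtain the equality in the statement. Applying it inductively to the slopes $0$, $1/q$, and $1/(q+1)$ for $q\geq0$, we also obtain
\begin{equation}\label{eq: upper bound}
r\big(Z(0,1/q_2,\dots,1/q_n)\big)\leq q_2\cdots q_n\cdot r(Z_0)
\end{equation}
for all positive integers $q_2,\dots,q_n$.

Next, we pick the $q_i$ so that the left side of (\ref{eq: upper bound}) is positive. This step follows the argument of Lidman and Moore \cite{LM} for $Z=S^3$. By Theorem \ref{thm: reducible fillings}, at most two slopes of the form $1/q$ on a given torus make an irreducible manifold reducible. So, we can pick $q_2,\dots,q_{n-1}$ in turn to keep the partially filled exterior irreducible, and there are then infinitely many $q_n$ for which the last filling is irreducible as well.

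At most one of these last fillings is a solid torus. Otherwise, the core of one of them would be a knot as in Theorem \ref{thm: solid torus}. However, this core is homologous to $\pm\lambda_n$, so it has winding number zero. Thus, we can assume that
$$L_1\subset Z(\infty,1/q_2,\dots,1/q_n)$$
has an irreducible exterior which is not a solid torus. In particular, it is a non-trivial knot.

This knot is also null-homotopic. Indeed, the surgeries on the unlink $L_2\cup\dots\cup L_n$ take place in disjoint balls and turn each of them into a ball. Collapsing the balls to points identifies the fundamental groups before and after the surgeries, and this identification preserves the class of $L_1$.

By Theorem \ref{thm: property R}, the manifold $Z(0,1/q_2,\dots,1/q_n)$ has no non-separating spheres. By Corollary \ref{cor: no spheres} and (\ref{eq: upper bound}), we have $r(Z_0)>0$. So, $Z_0$ has no non-separating spheres either. Since $b_1(Z_0)\geq n$, a second application of Corollary \ref{cor: no spheres} completes the proof.
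\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Brunnian}]
The dimension of $\HF$ is positive and is multiplicative under connected sums. So, by Lemma \ref{lem: irreducible}, we can assume that $L$ has an irreducible exterior. Write $Y=Z(\epsilon_1,\dots,\epsilon_n)$. Since $L_2\cup\dots\cup L_n$ is an unlink, we have $Z(\infty,\epsilon_2,\dots,\epsilon_n)\cong Z$. By Proposition \ref{prop: zero surgery} and Lemma \ref{lem: rank},
$$\frac{2n}{3}\leq r(Z(0,\epsilon_2,\dots,\epsilon_n))\leq r(Y)+r(Z)\leq\dim_{\F}\HF(Y)+\dim_{\F}\HF(Z).\qedhere$$
\end{proof}

\subsection{Adjacency}
\begin{proof}[Proof of Corollary \ref{cor: adjacency}]
The right side of the inequality is at least $3$, so we can assume $n\geq4$. As in \cite{LM}, perform the surgery on the whole link in $Y$, and let $J\subset Z$ be the link formed by the cores. It carries integral framings so that the surgery on $J$ gives $Y$, while the surgery on any proper sublink gives $Z$.

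By $(*)$, each component of $J$ bounds a disk. Its framing $\epsilon_i$ must be $\pm1$, since the surgery preserves the first homology. If two components have linking number $\ell$, then the surgery on both of them also preserves the first homology, and so $\epsilon_i\epsilon_j-\ell^2=\pm1$. This forces $\ell=0$.

We claim that every proper sublink of $J$ is an unlink. If not, pick a minimal proper sublink $L=L_1\cup\dots\cup L_k$ that is not an unlink, and relabel the framings accordingly. Then, $L$ is Brunnian. The knot
$$L_1\subset Z(\infty,\epsilon_2,\dots,\epsilon_k)\cong Z$$
has an integral surgery that gives $Z$. By $(*)$, it bounds a disk, and so
$$Z(0,\epsilon_2,\dots,\epsilon_k)\cong Z\#(S^1\times S^2).$$
Write $Z=Z'\#Z''$ as in Lemma \ref{lem: irreducible}. By Proposition \ref{prop: zero surgery}, the left side has exactly as many $S^1\times S^2$ summands as $Z''$. The right side has more, which is a contradiction.

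Since $Y\not\cong Z$, the link $J$ itself is not an unlink. Hence, $J$ is Brunnian, and Theorem \ref{thm: Brunnian} applies.
\end{proof}

\end{document}
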